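\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rn}{\mathbb{R}^{n}}
\DeclareMathOperator{\divg}{div}

\title{A short proof of the Aronson type estimates\\ for divergence-free drift in $L_{t}^{l}L_{x}^{q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qian and Xi proved a pointwise upper bound for the fundamental solution of a parabolic equation whose drift is divergence-free and lies in $L^{l}(0,T;L^{q}(\rn))$ with $1\leq\frac{2}{l}+\frac{n}{q}<2$. We give a short proof of this bound, with the same exponents and the same dependence of the constant, from a single $L^{2}$ energy inequality. The Cauchy--Schwarz inequality compares an exponential weight with its square, and going back to an earlier time pays for the squaring. The best constant $K$ in the weighted $L^{2}$ bound therefore satisfies $K\leq C\sqrt{K}$. Neither iteration nor interpolation of operators is needed. We also deduce the critical and supercritical lower bounds of Qian and Xi from one common estimate.

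\medskip

\emph{key words}: Aronson estimate, divergence-free drift, energy inequality, fundamental solution
\end{abstract}

\section{Introduction}

This paper concerns the fundamental solution $\Gamma(t,x;\tau,\xi)$ of the equation
\begin{equation}
\partial_{t}u-\divg(a\nabla u)+b\cdot\nabla u=0\qquad\text{in }(0,T]\times\rn,\label{eq:main}
\end{equation}
where $n\geq3$ and $T<\infty$. The matrix $a(t,x)$ is symmetric and, for some $\lambda>0$, satisfies
\begin{equation}
\lambda|\zeta|^{2}\leq a(t,x)\zeta\cdot\zeta\leq\lambda^{-1}|\zeta|^{2},\qquad\zeta\in\rn.\tag{\textbf{E}}\label{E}
\end{equation}
The drift $b(t,x)$ satisfies
\begin{equation}
\divg b(t,\cdot)=0\tag{\textbf{S}}\label{S}
\end{equation}
and belongs to $L^{l}(0,T;L^{q}(\rn))$ with $l,q\in[1,\infty]$. We write
\[
\Lambda=\Vert b\Vert_{L^{l}(0,T;L^{q}(\rn))},\qquad\gamma=\frac{2}{l}+\frac{n}{q}.
\]
Parabolic scaling replaces $b$ by $\rho b(\rho^{2}t,\rho x)$ and multiplies $\Lambda$ by $\rho^{1-\gamma}$. Accordingly, the drift is called critical if $\gamma=1$ and supercritical if $\gamma>1$.

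For $\gamma<1$, two-sided Gaussian bounds are due to Aronson \cite{Aronson} and do not require \eqref{S}. Condition \eqref{S} allows rougher drifts. In \cite{Osada}, Osada obtained Gaussian bounds for drifts which are derivatives of bounded functions. In \cite{Zhang}, Zhang found upper bounds for a supercritical class, and in \cite{Semenov}, Semenov treated a critical class containing $L_{t}^{\infty}L_{x}^{n}$. The whole range $1\leq\gamma<2$ was covered by Qian and Xi \cite{QX}. Their main theorem is the following, in which we have dropped the unneeded restriction $\gamma\geq1$.

\begin{thm}[{\cite[Theorem 1]{QX}}]\label{thm:upper}
Let $a$ and $b$ be smooth with bounded derivatives, let \eqref{E} and \eqref{S} hold, and let $\gamma<2$. Put
\[
\mu=\frac{2}{2-\gamma+\frac{2}{l}}=\frac{2}{2-\frac{n}{q}},\qquad\nu=\frac{2-\gamma}{2-\gamma+\frac{2}{l}}=1-\frac{\mu}{l}.
\]
There is $C=C(l,q,n,\lambda)$ such that, for all $0\leq\tau<t\leq T$ and $x,\xi\in\rn$,
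\[
\Gamma(t,x;\tau,\xi)\leq\frac{C}{(t-\tau)^{n/2}}\exp\big(m(t-\tau,x-\xi)\big),
\]
where $m(t,x)=\min_{\alpha\in\rn}\big(C(|\alpha|^{2}t+|\alpha|^{\mu}\Lambda^{\mu}t^{\nu})+\alpha\cdot x\big)$.
\end{thm}

Our purpose is to give a simpler proof. For a positive solution $u$ of mass one, two facts about $N(\alpha,t)=\Vert e^{\alpha\cdot x}u(t)\Vert_{L^{2}}$ follow at once from the energy inequality. The first is the decay $N(0,t)\leq Ct^{-n/4}$, due to Nash \cite{Nash}. The second is a bound on the growth of $N(\alpha,t)$ in time, which goes back to Gaffney \cite{Gaffney} and Davies \cite{Davies} and appears for the present drifts in \cite{QX}. The difficulty is to keep the decay and the weight in the same estimate. For this, Qian and Xi prove weighted space-time inequalities for all powers of the solution and run Moser's iteration. Albritton and Dong \cite{AD} later obtained related bounds for further classes of drifts, also by Moser's method.

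In other settings there are several ways to combine two such facts. Hebisch and Saloff-Coste \cite[Section 2]{HS} pass through a sequence of $L^{p}$ spaces by complex interpolation; see \cite[Section 3]{DHZ} for a time-dependent version. Grigor'yan \cite{Grigoryan} stays in $L^{2}$ and sums tail estimates along sequences of radii and times. Coulhon and Sikora \cite{CS} use the Phragm\'en--Lindel\"of theorem, which requires analyticity in time. Recently Feng and Zhao \cite{FZ}, working with critical drifts, placed a weighted $L^{2}$ estimate between two short intervals of Nash smoothing. This gives the prefactor $t^{-n}$, which suffices for their logarithmic asymptotics.

Here the two facts are combined through the inequality
\begin{equation}
N(\alpha,t)^{2}\leq N(0,t)\,N(2\alpha,t).\label{eq:CS}
\end{equation}
We apply it once, at a time so early that the weight $2\alpha$ costs no more than $\alpha$ does at the final time, and then absorb a supremum. This is Lemma \ref{lem:key}, which replaces both the estimates for higher powers and the iteration. Among the arguments above, that of Grigor'yan is the closest to ours, and the final passage from weighted $L^{2}$ bounds to pointwise bounds is the standard one used there. Absorbing a supremum is also a known device, familiar from the Coulhon--Raynaud extrapolation theorem (see \cite[Appendix A]{KS}). There the Lebesgue exponent is varied, whereas we vary the weight.

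The two lower bounds of \cite{QX} rest on Theorem \ref{thm:upper}, and we prove them too. The first concerns the critical space $L_{t}^{\infty}L_{x}^{n}$ and needs no smoothness; the meaning of $\Gamma$ for measurable coefficients is recalled in Section \ref{sec:rough}.

\begin{thm}[{\cite[Theorem 2]{QX}}]\label{thm:critical}
Let \eqref{E} and \eqref{S} hold, and let $l=\infty$, $q=n$. There is $C=C(n,\lambda,\Lambda)$ such that, for $0\leq\tau<t\leq T$,
\[
\frac{1}{C(t-\tau)^{n/2}}\exp\left(-\frac{C|x-\xi|^{2}}{t-\tau}\right)\leq\Gamma(t,x;\tau,\xi)\leq\frac{C}{(t-\tau)^{n/2}}\exp\left(-\frac{|x-\xi|^{2}}{C(t-\tau)}\right).
\]
\end{thm}

The second concerns supercritical drifts and holds near the diagonal.

\begin{thm}[{\cite[Theorem 3]{QX}}]\label{thm:super}
In the setting of Theorem \ref{thm:upper}, let $l,q\geq2$ and $1<\gamma<2$. For each $\kappa>0$ there is $C=C(\kappa,l,q,n,\lambda,\Lambda)$ such that
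\[
\Gamma(t,x;0,\xi)\geq\exp\left[-Ct^{(\frac{n}{2}+1)(1-\gamma)}\left(\ln\frac{1}{t}\right)^{n+2}\right]
\]
whenever $0<t\leq\min\{T,\frac{1}{2}\}$ and $|x-\xi|\leq\kappa t^{(2-\gamma)/2}\ln\frac{1}{t}$.
\end{thm}

For these two results the method remains that of Nash \cite{Nash} and Fabes--Stroock \cite{FS}, as in \cite{QX}. We shorten it by treating both cases together and by using a time cut-off in place of the Riccati inequalities.

Section \ref{sec:facts} lists the classical facts that we use. Section \ref{sec:upper} contains the whole proof of Theorem \ref{thm:upper}, and Section \ref{sec:lower} gives the lower bounds for smooth coefficients. Section \ref{sec:rough} removes the smoothness in the critical case. No result of \cite{QX} is used in the proofs.

\section{Some technical facts}\label{sec:facts}

Until Section \ref{sec:rough}, the hypotheses of Theorem \ref{thm:upper} are in force. We write $\Vert\cdot\Vert_{p}$ for the norm of $L^{p}(\rn)$. Unless stated otherwise, $C$ denotes a constant depending only on $(l,q,n,\lambda)$.

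The drift is bounded, since it is Lipschitz and lies in $L_{t}^{l}L_{x}^{q}$. So the classical theory for smooth bounded coefficients applies \cite[Chapters 1, 2 and 9]{Friedman}. The kernel $\Gamma$ is continuous and non-negative for $t>\tau$, and
\begin{equation}
\Gamma(t,x;\tau,\xi)=\int_{\rn}\Gamma(t,x;s,z)\Gamma(s,z;\tau,\xi)\,dz,\qquad\tau<s<t.\label{eq:CK}
\end{equation}
For $f\in C_{0}^{\infty}(\rn)$, the solution with initial value $f$ is
\begin{equation}
u(t,x)=\int_{\rn}\Gamma(t,x;0,\xi)f(\xi)\,d\xi,\label{eq:u}
\end{equation}
and $e^{\alpha\cdot x}u\in C([0,T];L^{2})$ for every $\alpha\in\rn$. Both $u$ and $\Gamma(\cdot,\cdot;0,\xi)$, together with the derivatives occurring in \eqref{eq:main}, decay faster than any exponential in $x$, locally uniformly in $t>0$. We use this decay only to justify differentiation under the integral sign and integration by parts.

By \eqref{S} we have $b\cdot\nabla u=\divg(bu)$, which has two consequences. First, mass is conserved: $\int u(t,x)\,dx=\int f\,dx$ and $\int\Gamma(t,x;\tau,\xi)\,dx=1$. Second, the adjoint equation is again of the form \eqref{eq:main}. Precisely, for fixed $t$,
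\begin{equation}
\Gamma(t,x;t-s,z)=\Gamma^{*}(s,z;0,x),\qquad0<s\leq t,\label{eq:dual}
\end{equation}
where $\Gamma^{*}$ is the fundamental solution for the coefficients $a(t-s,\cdot)$ and $-b(t-s,\cdot)$. These satisfy our hypotheses on $[0,t]$, with the same $\lambda$ and with drift norm at most $\Lambda$.

The Sobolev inequality $\Vert v\Vert_{2n/(n-2)}\leq C\Vert\nabla v\Vert_{2}$ and H\"older's inequality give
\begin{align}
\Vert v\Vert_{2}^{2+4/n} & \leq C\Vert\nabla v\Vert_{2}^{2}\,\Vert v\Vert_{1}^{4/n},\label{eq:nash}\\
\Vert v\Vert_{2q'}^{2} & \leq C\Vert\nabla v\Vert_{2}^{n/q}\,\Vert v\Vert_{2}^{2-n/q},\label{eq:GN}
\end{align}
where $q'$ is the exponent conjugate to $q$. Note that $q>\frac{n}{2}$ because $\gamma<2$.

For the lower bounds only, we need the Gaussian Poincar\'e inequality \cite[Proposition 4.1.1]{BGL}. If $\sigma$ is the measure with density $(2\pi R^{2})^{-n/2}e^{-|z|^{2}/(2R^{2})}$, and $w\in C^{1}(\rn)$ is bounded with bounded gradient, then
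\begin{equation}
\int\Big(w-\int w\,d\sigma\Big)^{2}d\sigma\leq R^{2}\int|\nabla w|^{2}\,d\sigma.\label{eq:poincare}
\end{equation}

\section{Aronson type estimates}

\subsection{The upper bound}\label{sec:upper}

We start with the two standard consequences of the energy inequality.

\begin{lem}\label{lem:energy}
Let $f\in C_{0}^{\infty}(\rn)$ be a probability density, let $u$ be given by \eqref{eq:u}, and put $N(\alpha,t)=\Vert e^{\alpha\cdot x}u(t)\Vert_{2}$. There are constants $A$ and $C_{0}$, depending only on $(q,n,\lambda)$, such that
\begin{align}
N(0,t) & \leq At^{-n/4}, &  & 0<t\leq T,\label{eq:decay}\\
N(\alpha,t) & \leq e^{\Phi(\alpha,t)}N(\alpha,s), &  & 0\leq s\leq t\leq T,\quad\alpha\in\rn,\label{eq:growth}
\end{align}
where $\Phi(\alpha,t)=C_{0}(|\alpha|^{2}t+|\alpha|^{\mu}\Lambda^{\mu}t^{\nu})$.
\end{lem}

\begin{proof}
Put $v=e^{\alpha\cdot x}u$ and test \eqref{eq:main} with $e^{2\alpha\cdot x}u$. Since $a$ is symmetric and $\int(b\cdot\nabla v)v\,dx=0$,
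\begin{align}
\frac{1}{2}\frac{d}{dt}\Vert v\Vert_{2}^{2} & =-\int a(\nabla v-\alpha v)\cdot(\nabla v+\alpha v)\,dx-\int b\cdot(\nabla v-\alpha v)\,v\,dx\nonumber \\
 & \leq-\lambda\Vert\nabla v\Vert_{2}^{2}+\lambda^{-1}|\alpha|^{2}\Vert v\Vert_{2}^{2}+|\alpha|\,\Vert b(t)\Vert_{q}\Vert v\Vert_{2q'}^{2}.\label{eq:energy}
\end{align}
Take first $\alpha=0$. As $\Vert u(t)\Vert_{1}=1$, inequality \eqref{eq:nash} shows that $y=\Vert u\Vert_{2}^{2}$ satisfies $y'\leq-y^{1+2/n}/C$. Hence $(y^{-2/n})'\geq1/C$, which gives \eqref{eq:decay}.

For general $\alpha$, by \eqref{eq:GN} and Young's inequality, the last term of \eqref{eq:energy} is at most
\[
\lambda\Vert\nabla v\Vert_{2}^{2}+C|\alpha|^{\mu}\Vert b(t)\Vert_{q}^{\mu}\Vert v\Vert_{2}^{2}.
\]
(If $q=\infty$, then $\mu=1$ and this is immediate.) Thus $\frac{d}{dt}\ln\Vert v\Vert_{2}\leq C_{0}(|\alpha|^{2}+|\alpha|^{\mu}\Vert b(t)\Vert_{q}^{\mu})$. Since $\nu=1-\frac{\mu}{l}>0$, H\"older's inequality gives $\int_{0}^{t}\Vert b(s)\Vert_{q}^{\mu}\,ds\leq\Lambda^{\mu}t^{\nu}$, and \eqref{eq:growth} follows.
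\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:key}
For all $\alpha,\xi\in\rn$ and $0<t\leq T$,
\[
\left(\int_{\rn}e^{2\alpha\cdot(z-\xi)}\Gamma(t,z;0,\xi)^{2}\,dz\right)^{1/2}\leq Ct^{-n/4}e^{2\Phi(\alpha,t)}.
\]
\end{lem}

\begin{proof}
By translation we may take $\xi=0$. Fix a unit vector $\omega$, and let the density $f$ of Lemma \ref{lem:energy} be supported in the half-space $\{\omega\cdot x\leq0\}$. Define
\[
K=\sup\left\{ t^{n/4}e^{-2\Phi(\alpha,t)}N(\alpha,t):\ \alpha=r\omega,\ r\geq0,\ 0<t\leq T\right\} .
\]
For these $\alpha$ we have $N(\alpha,0)\leq\Vert f\Vert_{2}$, so \eqref{eq:growth} with $s=0$ gives $K\leq T^{n/4}\Vert f\Vert_{2}<\infty$.

Let $\epsilon=\min\{\frac{1}{4},2^{-\mu/\nu}\}$, so that $\Phi(2\alpha,\epsilon t)\leq\Phi(\alpha,t)$. We use in turn \eqref{eq:growth}, the Cauchy--Schwarz inequality \eqref{eq:CS}, and \eqref{eq:decay} together with the definition of $K$. For $\alpha=r\omega$ this gives
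\begin{align*}
N(\alpha,t) & \leq e^{\Phi(\alpha,t)}N(\alpha,\epsilon t)\\
 & \leq e^{\Phi(\alpha,t)}N(0,\epsilon t)^{1/2}N(2\alpha,\epsilon t)^{1/2}\\
 & \leq e^{\Phi(\alpha,t)+\Phi(2\alpha,\epsilon t)}(\epsilon t)^{-n/4}\sqrt{AK}\ \leq\ e^{2\Phi(\alpha,t)}(\epsilon t)^{-n/4}\sqrt{AK}.
\end{align*}
Therefore $K\leq\epsilon^{-n/4}\sqrt{AK}$, that is, $K\leq A\epsilon^{-n/2}$.

This bound does not depend on $f$, so it applies to each density $k^{n}f(kx)$. As $k\to\infty$, the corresponding solutions converge pointwise to $\Gamma(t,\cdot;0,0)$. Fatou's lemma gives the claim for $\alpha=r\omega$, and $\omega$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
After a shift in time, $\tau=0$. By \eqref{eq:CK}, for every $\alpha\in\rn$,
\[
e^{-\alpha\cdot(x-\xi)}\Gamma(t,x;0,\xi)=\int_{\rn}\Big[e^{\alpha\cdot(z-x)}\Gamma(t,x;\tfrac{t}{2},z)\Big]\Big[e^{-\alpha\cdot(z-\xi)}\Gamma(\tfrac{t}{2},z;0,\xi)\Big]dz.
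\]
By Lemma \ref{lem:key}, the second factor has $L^{2}$ norm at most $Ct^{-n/4}e^{2\Phi(\alpha,t)}$. So does the first, by \eqref{eq:dual} and the same lemma for $\Gamma^{*}$. The Cauchy--Schwarz inequality yields
\[
\Gamma(t,x;0,\xi)\leq Ct^{-n/2}\exp\big(4\Phi(\alpha,t)+\alpha\cdot(x-\xi)\big),
\]
and minimizing over $\alpha$ proves the theorem.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

Both lower bounds come from the following estimate, whose constant does not depend on $\Lambda$.

\begin{prop}\label{prop:lower}
Let $l,q\geq2$ and $0\leq\tau<t\leq T$. Put $h=\frac{t-\tau}{2}$ and $L=2+\Lambda h^{(1-\gamma)/2}$. Then, for all $x,\xi\in\rn$,
\[
\Gamma(t,x;\tau,\xi)\geq h^{-n/2}\exp(-CR^{n+2}),\qquad\text{where }R=L\ln L+\frac{|x-\xi|}{\sqrt{h}}.
\]
\end{prop}

\begin{proof}
After translating and scaling with $\rho=\sqrt{h}$, we may assume that $\tau=0$, $t=2$, $\Lambda\leq L$ and $|x|,|\xi|\leq R$. Note that $2\leq L\leq2R$. Let $\sigma$ be the measure in \eqref{eq:poincare}; its density is at most $1$. For $\frac{1}{2}\leq s\leq1$ put $u(s,z)=\Gamma(s,z;0,\xi)$.

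Theorem \ref{thm:upper}, with $\alpha$ of length $1/L$ and opposite to $z-\xi$, gives $u(s,z)\leq Me^{-|z-\xi|/L}$ for some $M=M(l,q,n,\lambda)\geq1$. Since $R\geq L\ln L$ and $L\geq2$, we can choose $k=k(l,q,n,\lambda)$ such that
\[
\int_{|z-\xi|>kR}u\,dz\leq ML^{-k/2}\int_{\rn}e^{-|z|/(2L)}\,dz=CL^{n-k/2}\leq\frac{1}{2}.
\]
So at least half of the mass of $u$ lies in $B(0,(k+1)R)$, and $\bar{u}:=\int u\,d\sigma\geq R^{-n}/C$.

For $0<\delta\leq M$ define
\[
w=\ln\frac{2M}{u+\delta}\geq0,\qquad H(s)=\int w\,d\sigma,\qquad D(s)=\int|\nabla w|^{2}\,d\sigma.
\]
We have $uw\leq2M$ and $u^{2}\leq Mu$. By the Cauchy--Schwarz inequality and \eqref{eq:poincare},
\[
H\bar{u}=\int uw\,d\sigma+\int u(H-w)\,d\sigma\leq2M+R\sqrt{M\bar{u}D},
\]
and hence
\begin{equation}
H\leq CR^{n}+CR^{\frac{n}{2}+1}\sqrt{D}.\label{eq:H}
\end{equation}
On the other hand, $\partial_{s}w=\divg(a\nabla w)-a\nabla w\cdot\nabla w-b\cdot\nabla w$. Integrating against $\sigma$, we find
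\begin{equation}
H'=-\int a\nabla w\cdot\nabla w\,d\sigma+\int\Big(\frac{az}{R^{2}}-b\Big)\cdot\nabla w\,d\sigma\leq-\frac{\lambda}{2}D+C\big(1+\Vert b(s)\Vert_{q}^{2}\big).\label{eq:Hprime}
\end{equation}
Here we used $\int|z|^{2}\,d\sigma=nR^{2}$ and $\Vert b\Vert_{L^{2}(\sigma)}\leq\Vert b\Vert_{L^{q}(\sigma)}\leq\Vert b\Vert_{q}$.

Let $\eta=s-\frac{1}{2}$. By \eqref{eq:H}, \eqref{eq:Hprime} and Young's inequality,
\begin{align*}
(\eta^{2}H)' & \leq CR^{n}+CR^{\frac{n}{2}+1}\eta\sqrt{D}-\frac{\lambda}{2}\eta^{2}D+C\big(1+\Vert b(s)\Vert_{q}^{2}\big)\\
 & \leq CR^{n+2}+C\Vert b(s)\Vert_{q}^{2}.
\end{align*}
As $l\geq2$, we have $\int_{0}^{1}\Vert b(s)\Vert_{q}^{2}\,ds\leq\Lambda^{2}\leq4R^{2}$. Integration over $[\frac{1}{2},1]$ thus gives $H(1)\leq CR^{n+2}$. Letting $\delta\downarrow0$, we obtain by monotone convergence
\[
\int\ln\Gamma(1,z;0,\xi)\,\sigma(dz)\geq-CR^{n+2}.
\]
By \eqref{eq:dual}, the same bound holds for $\Gamma(2,x;1,z)$. Finally, \eqref{eq:CK} and Jensen's inequality give
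\[
\ln\Gamma(2,x;0,\xi)\geq\ln\int\Gamma(2,x;1,z)\Gamma(1,z;0,\xi)\,\sigma(dz)\geq-CR^{n+2}.\qedhere
\]
\end{proof}

\subsubsection{The critical case}

\begin{proof}[Proof of Theorem \ref{thm:critical} for smooth coefficients]
Here $\mu=2$ and $\nu=1$, so
\[
m(t,x)=-\frac{|x|^{2}}{4C(1+\Lambda^{2})t},
\]
and Theorem \ref{thm:upper} is the required upper bound.

In Proposition \ref{prop:lower} we now have $L=2+\Lambda$. Hence there is $c=c(n,\lambda,\Lambda)>0$ such that
\begin{equation}
\Gamma(t,x;\tau,\xi)\geq c(t-\tau)^{-n/2}\qquad\text{if }|x-\xi|\leq3\sqrt{t-\tau}.\label{eq:near}
\end{equation}
We may assume that $cV\leq1$, where $V$ is the volume of the unit ball. The usual chaining argument \cite{FS} extends \eqref{eq:near} to all $x,\xi$. Take $\tau=0$, and put $k=1+\lfloor|x-\xi|^{2}/t\rfloor$ and $r=\sqrt{t/k}$. Consecutive points $\xi_{j}=\xi+\frac{j}{k}(x-\xi)$ are at distance at most $r$. Apply \eqref{eq:CK} at the times $jr^{2}$, $0<j<k$, and restrict the $j$-th integration to $B(\xi_{j},r)$. Then \eqref{eq:near} applies to each of the $k$ factors, so
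\[
\Gamma(t,x;0,\xi)\geq(cr^{-n})^{k}(Vr^{n})^{k-1}\geq ct^{-n/2}(cV)^{|x-\xi|^{2}/t}.\qedhere
\]
\end{proof}

\subsubsection{The supercritical cases}

\begin{proof}[Proof of Theorem \ref{thm:super}]
In this proof $C$ may also depend on $\kappa$ and $\Lambda$. Apply Proposition \ref{prop:lower} with $\tau=0$. Since $t\leq\frac{1}{2}$ and $\gamma>1$, we have $L\leq Ct^{(1-\gamma)/2}$ and $\ln L\leq C\ln\frac{1}{t}$. With the assumption on $|x-\xi|$, this gives $R\leq Ct^{(1-\gamma)/2}\ln\frac{1}{t}$. As $h^{-n/2}\geq1$, the theorem follows.
\end{proof}

\section{Application to measurable coefficients}\label{sec:rough}

Now let $a$ be measurable and $b\in L^{\infty}(0,T;L^{n}(\rn))$, subject to \eqref{E} and, in the sense of distributions, to \eqref{S}. By the Sobolev inequality, the forms
\[
\mathcal{E}_{t}(v,\varphi)=\int_{\rn}\big(a\nabla v\cdot\nabla\varphi+(b\cdot\nabla v)\varphi\big)\,dx
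\]
are uniformly bounded on $H^{1}(\rn)$. By \eqref{E}, \eqref{S} and density, $\mathcal{E}_{t}(v,v)\geq\lambda\Vert\nabla v\Vert_{2}^{2}$. Under these two conditions, the theorem of J.-L.~Lions \cite[Theorem 10.9]{Brezis} gives, for each $f\in L^{2}$, a unique weak solution of \eqref{eq:main} with $u(\tau)=f$ in the space
\[
W=L^{2}(\tau,T;H^{1})\cap H^{1}(\tau,T;H^{-1})\hookrightarrow C([\tau,T];L^{2}).
\]
Testing with $u$ shows that $\Vert u\Vert_{W}\leq C(n,\lambda,\Lambda,T)\Vert f\Vert_{2}$. The fundamental solution $\Gamma(t,\cdot;\tau,\cdot)$ is the integral kernel of the operator $P:f\mapsto u(t)$. We show that this kernel exists and satisfies the bounds almost everywhere. They then hold everywhere for a continuous version, such as the one used in \cite{QX}.

\begin{proof}[End of the proof of Theorem \ref{thm:critical}]
Set $a=I$ and $b=0$ for $t\notin[0,T]$, and mollify in $(t,x)$. The resulting coefficients $a_{k},b_{k}$ are smooth with bounded derivatives, satisfy \eqref{E} and \eqref{S}, have drift norm at most $\Lambda$, and converge to $a,b$ in $L_{\mathrm{loc}}^{2}$.

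For $0\leq f\in C_{0}^{\infty}(\rn)$, the corresponding solutions $u_{k}$ are bounded in $W$. Every weak limit point solves \eqref{eq:main} with initial value $f$, so by uniqueness $u_{k}(t)\to Pf$ weakly in $L^{2}$. Denote the two Gaussian bounds in the theorem by $G_{-}(x-\xi)$ and $G_{+}(x-\xi)$. The smooth case gives
\[
G_{-}*f\leq Pf\leq G_{+}*f,
\]
and by density this holds for all non-negative $f\in L^{2}$. Hence the map $1_{E\times F}\mapsto\int_{E}P1_{F}\,dx$, for bounded measurable sets $E$ and $F$, extends to a bounded linear functional on $L^{1}(G_{+}(x-\xi)\,dx\,d\xi)$. By $L^{1}$--$L^{\infty}$ duality $P$ has a kernel, and the last display places it between $G_{-}$ and $G_{+}$.
\end{proof}

\end{document}
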